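\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\cotensor}{\mathbin{\square}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Spech}{\operatorname{Spec}^{h}}
\newcommand{\Specinv}{\operatorname{Spec}^{\mathrm{inv}}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Stable}{Stable}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
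\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Thick subcategories over the Steenrod algebra]
{A short proof of the thick subcategory theorem for the mod 2 Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Litterell identified the Balmer spectrum of finite complexes of comodules over
the mod 2 dual Steenrod algebra with a space of invariant prime ideals. We give
a short proof, in which a Young symmetrizer takes the place of the periodicity
theorem and supports are defined by the rank of a single matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hopkins and Smith \cite{HS} deduced the classification of thick subcategories of
finite spectra from the nilpotence theorem \cite{DHS}. There are parallel
classifications for perfect complexes, due to Hopkins, Neeman and Thomason
\cite{Hop,Nee,Tho}, and for modular representations of finite groups, due to
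Benson, Carlson and Rickard \cite{BCR}.

Palmieri \cite{Pal99,Pal01} proved nilpotence and periodicity theorems for the
stable category of comodules over the mod 2 dual Steenrod algebra $A$. He
conjectured that its thick subcategories of compact objects are governed by the
invariant ideals in the cohomology of
$D=A/(\xi_1^2,\xi_2^4,\xi_3^8,\dots)$. Litterell \cite{Lit} settled the question
with the following theorem, which we prove again here.

\begin{thm}[Litterell]\label{thm:main}
The Balmer spectrum $\Spc(\Stable(A)^c)$ is homeomorphic to the space
\[\Specinv\bigl(\Ext_D^{**}(\FF_2,\FF_2)\bigr)\]
of bihomogeneous primes invariant under the coaction of $A\cotensor_D\FF_2$,
with the Zariski topology. The thick subcategories of $\Stable(A)^c$ therefore
correspond bijectively to the Thomason subsets of this space.
\end{thm}

The proof in \cite{Lit} is the only earlier one we know. It starts from the
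Hovey--Palmieri classification for finite quotients of $A$ \cite{HP00,HP01} and
reaches the infinite elementary quotients by a continuity theorem \cite{Gal}. It
then passes to $D$ and $A$ by combining Palmieri's nilpotence theorem with the
surjectivity theorem of \cite{BCHS}. Objects with prescribed support are built
by repeated use of Palmieri's periodicity theorem.

We quote none of those results. Apart from standard background, our one input is
Palmieri's calculation of the ring $\Ext_D^{**}(\FF_2,\FF_2)$ up to
$F$-isomorphism (Theorem~\ref{thm:ring}), which \cite{Lit} also uses.

The main new step is Proposition~\ref{prop:realize}. A cohomology class $f$ of
$D$ need not lift to $A$, but change of rings always lifts it to a class with
coefficients in a finite comodule. The cone of that lift jumps in rank exactly
at the invariant primes containing $f$, and a Young symmetrizer turns the locus
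of the jump into the support of an object. The use of symmetrizers to turn an
inequality of ranks into a vanishing statement is due to Jeff Smith, who applied
it to Margolis homology and Morava $K$-theory \cite[Appendix~C]{Rav}. Kuhn and
Lloyd \cite{KL} applied it to equivariant Balmer spectra.

Section~2 fixes the background. Section~3 gives a direct proof of the case of
Palmieri's nilpotence theorem that we need. Section~4 treats the elementary
quotients by the Bernstein--Gelfand--Gelfand correspondence, and Section~5 joins
their supports into a rank variety over $D$. Section~6 constructs objects with
prescribed support and proves Theorem~\ref{thm:main}.

\subsection{Conventions}

We write $k=\FF_2$. Complexes have a cohomological and an internal degree.
Elements, ideals and maps are homogeneous in both, and thick subcategories are
closed under both suspensions, which we usually omit from the notation. The thick
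subcategory generated by $X$ is $\gen X$. We abbreviate
$\phi\otimes\mathrm{id}_X$ to $\phi\otimes X$, and call a map $\phi$
\emph{nilpotent} if $\phi^{\otimes n}=0$ for some $n$.

\section{Preliminaries}

\subsection{Tensor triangulated categories}

Let $\K$ be an essentially small $k$-linear tensor triangulated category in which
every object is dualizable and $\K=\gen\one$. Every thick subcategory is then a
tensor ideal. It is radical, since $X$ is a retract of
$X\otimes X^\vee\otimes X$, and so it is the intersection of the primes
containing it \cite[Lemma~4.2]{Bal05}. In particular,
\begin{equation}\label{eq:meet}
\gen{X\otimes Y}=\gen X\cap\gen Y.
\end{equation}
The space $\Spc(\K)$ of primes has the sets $\supp(X)=\{\PP:X\notin\PP\}$ as a
basis of closed sets. Thick subcategories correspond to its Thomason subsets,
that is, to unions of closed sets with quasi-compact complement
\cite[Theorem~4.10]{Bal05}.

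For a map $g$, the objects $Z$ with $g^{\otimes n}\otimes Z=0$ for some $n$ form
a thick subcategory $\Nil(g)$ \cite[Section~2]{Bal10}. The octahedral axiom gives
\begin{equation}\label{eq:cone}
\cone(g^{\otimes n})\in\gen{\cone(g)}.
\end{equation}
The next lemma is the usual link between nilpotence and thick subcategories
\cite{Hop,Tho,Bal10}.

\begin{lem}\label{lem:formal}
\leavevmode
\begin{enumerate}[(i)]
\item If $f$ is an endomorphism of $\one$, then $f^2\otimes\cone(f)=0$ and
$\Nil(f)=\gen{\cone(f)}$.
\item For $X,Y\in\K$ there is a map $\phi_{X,Y}:\one\to L$ in $\K$ which is
nilpotent if and only if $X\in\gen Y$. Its formation commutes with exact
symmetric monoidal functors.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g:W\to\one$ be any map. If $g^{\otimes n}\otimes Z=0$, then $Z$ is a retract
of $\cone(g^{\otimes n})\otimes Z$. Hence $\Nil(g)\subseteq\gen{\cone(g)}$.

For (i), the long exact sequence presents the endomorphisms of $\cone(f)$ as an
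extension of two modules killed by $f$. So $f^2$ kills the identity of
$\cone(f)$, which also gives the reverse inclusion.

For (ii), let $g$ be the fiber of the coevaluation $\one\to Y\otimes Y^\vee$. The
triangle identity gives $g\otimes Y=0$, so $\Nil(g)=\gen Y$. As this ideal is
radical, it contains $X$ if and only if $g\otimes X$ is nilpotent. Take
$\phi_{X,Y}:\one\to(W\otimes X)^\vee\otimes X$ to be the adjoint of $g\otimes X$.
\end{proof}

\subsection{Complexes of comodules}

Let $B$ be a graded connected commutative Hopf algebra over $k$, and let
$\Stable(B)$ be the homotopy category of complexes of injective graded left
$B$-comodules \cite{Pal01}. Put $\K_B=\Stable(B)^c$. Injective resolution
identifies $\K_B$ with the full subcategory of finite-dimensional complexes in
the derived category of $B$-comodules, where we shall work. The tensor product is
$\otimes_k$ and the unit is $k$. The category $\K_B$ is idempotent complete and
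satisfies the hypotheses of the preceding subsection.

For a bounded complex $X$ of comodules, write $H(B;X)=\Ext_B^{**}(k,X)$. We use
two standard facts; see \cite[Chapter~1]{Pal01}.
\begin{enumerate}
\item[(H1)] $H(B;X)$ is computed by the cobar complex. It therefore commutes with
filtered colimits in $B$ and in $X$, and vanishes in internal degrees below those
of $X$.
\item[(H2)] For a quotient Hopf algebra $C$ of $B$, restriction followed by the
augmentation is an isomorphism
$H(B;(B\cotensor_Ck)\otimes X)\cong H(C;X)$. If $C=B/(x)$ with $x$ primitive,
then $B\cotensor_Ck$ is the subalgebra $k[x]$ generated by $x$.
\end{enumerate}

\subsection{The Steenrod algebra and its quotients}

Recall that $A=k[\xi_1,\xi_2,\dots]$, with $|\xi_n|=2^n-1$, $\xi_0=1$ and
$\Delta\xi_n=\sum_i\xi_{n-i}^{2^i}\otimes\xi_i$. Let $P^s_t$ be dual to
$\xi_t^{2^s}$ in the monomial basis. For $m\ge0$, the elementary Hopf algebra
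\[E(m)=A/(\xi_1,\dots,\xi_m,\ \xi_t^{2^{m+1}}\text{ for }t>m)\]
is a quotient of $D$. Its dual is the exterior algebra on the $P^s_t$ with
$s\le m<t$, so its cohomology is polynomial on the classes
$h_{ts}=[\xi_t^{2^s}]$. Put
\begin{gather*}
R=H(D;k),\qquad S_m=H(E(m);k)=k[h_{ts}:s\le m<t],\\
\bar R=k[h_{ts}:0\le s<t]/(h_{ts}h_{vu}:u\ge t).
\end{gather*}
Each $S_m$ is the quotient of $\bar R$ by the remaining variables.

\begin{thm}[{Palmieri \cite[Theorem~1.3 and Proposition~4.2]{Pal99}}]
\label{thm:ring}
The restrictions $R\to S_m$ factor through a ring map $R\to\bar R$. Its kernel
consists of nilpotent elements, and every element of $\bar R$ has a $2^n$-th
power in its image for some $n$.
\end{thm}

We may thus identify the spaces of homogeneous primes of $R$ and $\bar R$, and
\begin{equation}\label{eq:cover}
\Spech R=\Spech\bar R=\bigcup_{m\ge0}\Spech S_m.
\end{equation}
To see the last equality, take a prime $\p$ and the least $t$ for which some
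$h_{ts}\notin\p$. Then $\p$ contains $h_{vu}$ whenever $v<t$ or $u\ge t$, so it
comes from $S_{t-1}$. If there is no such $t$, it comes from every $S_m$.

The Hopf subalgebra $Q=A\cotensor_Dk=k[\xi_1^2,\xi_2^4,\xi_3^8,\dots]$ of $A$ is
trivial as a $D$-comodule. For $X\in\K_A$, its coproduct induces a right
$Q$-coaction on $H(D;X)=H(A;Q\otimes X)$, natural in $X$. For $X=k$, the
description of the isomorphism in (H2) shows that this coaction is the
restriction map
\begin{equation}\label{eq:psi}
\psi:R=H(A;Q)\longrightarrow H(D;Q)=R\otimes Q.
\end{equation}
It is a ring map, the right unit of the Hopf algebroid used in \cite{Lit}. An
ideal $I$ is \emph{invariant} if $\psi(I)\subseteq I\otimes Q$, and $\Specinv R$
is the subspace of invariant primes in $\Spech R$.

Following Landweber \cite{Lan}, for $\p\in\Spech R$ put
$\p^*=\psi^{-1}(\p\otimes Q)$. The counit and coassociativity identities show
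that $\p^*$ is the largest invariant ideal contained in $\p$. It is prime because
$(R/\p)\otimes Q$ is a polynomial ring over a domain.

\section{Non-elementary quotients of $A$}

This section reduces the question whether $X\in\gen Y$ to the quotients $E(m)$.
The result is a case of Palmieri's nilpotence theorem
\cite[Section~5.1]{Pal01}. The proof follows the pattern of Quillen and Venkov
\cite{QV}, with finite approximations as in \cite{DHS,HoP}. Passing to a minimal
counterexample lets us replace the spectral sequences by a count of internal
degrees.

For a primitive $x\in B$, write $x_i=[x^{2^i}]\in H^1(B;k)$. We begin with a
calculation that goes back to Lin \cite{Lin}.

\begin{lem}\label{lem:lin}
Let $B$ be a quotient Hopf algebra of $A$ which is not a quotient of any $E(m)$.
Then $B$ has nonzero primitives $x,y$ such that $x_iy_j$ is nilpotent for all
$i,j\ge0$.
\end{lem}

\begin{proof}
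Let $t$ be least such that $x=\xi_t$ is nonzero in $B$. Since $B$ is not a
quotient of $E(t-1)$, there is a least $v$ such that $y=\xi_v^{2^t}$ is nonzero.
By minimality, $x$ and $y$ are primitive. In the reduced coproduct
$\sum_{0<i<v+t}\xi_{v+t-i}^{2^i}\otimes\xi_i$ of $\xi_{v+t}$, the terms with
$i<t$ vanish by the choice of $t$, and those with $i>t$ by the choice of $v$.
What remains is $y\otimes x$, so $x_0y_0=0$.

The total Steenrod square is a ring endomorphism of $H(B;k)$ which sends $x_i$ to
$x_{i+1}+x_i^2$, and likewise for $y_j$ \cite[Section~11]{May}. If $x_iy_j$ is
nilpotent, then so is its total square, and hence so is the component
$x_{i+1}y_j^2+x_i^2y_{j+1}$ in cohomological degree three. Multiplying by $y_j$
and by $x_i$ shows that $x_{i+1}y_j$ and $x_iy_{j+1}$ are nilpotent. The lemma
follows by induction.
\end{proof}

\begin{lem}\label{lem:approx}
Let $x\in B$ be a nonzero primitive, and let $\phi:k\to L$ be a map in $\K_B$
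which is nilpotent over $B/(x)$. Then $\Nil(\phi)$ contains
$\cone(x_0)\otimes\dots\otimes\cone(x_{s-1})$ for some $s$.
\end{lem}

\begin{proof}
Passing to a tensor power and suspending $L$, we may assume that $\phi$ has
bidegree zero and vanishes over $B/(x)$. By (H2), its image in
$H(B;k[x]\otimes L)$ is zero. Since $k[x]$ is a comodule algebra, this gives
$k[x]\otimes\phi=0$.

If $x^{2^i}\ne0$, the subcomodule $M_i$ spanned by $1$ and $x^{2^i}$ is a
suspension of $\cone(x_i)$. The height of $x$ is infinite or a power of two.
Whenever $2^s$ is at most this height, multiplication is an isomorphism of
comodules
\[F\otimes k[z]\cong k[x],\qquad\text{where }
F=M_0\otimes\dots\otimes M_{s-1},\quad z=x^{2^s}.\]
If the height is finite, we can take $F\cong k[x]$, and we are done.

Otherwise, the fiber $W=\Sigma^{-1}(k[z]/k)$ of the unit $\eta:k\to k[z]$ lies in
internal degrees at least $2^s|x|$. Choose $s$ so large that $W\otimes L$ lies in
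positive internal degrees. The map $F\otimes\eta\otimes\phi$ factors through
$k[x]\otimes\phi=0$, so $F\otimes\phi$ lifts to a map
$F\to F\otimes W\otimes L$. Iterating this lift factors
$F\otimes\phi^{\otimes n}$ through an element of
\[H^{0,0}\bigl(B;F^\vee\otimes F\otimes(W\otimes L)^{\otimes n}\bigr).\]
For large $n$ the coefficients lie in positive internal degrees, so this group is
zero by (H1). Thus $F\in\Nil(\phi)$.
\end{proof}

\begin{thm}[Palmieri]\label{thm:detect}
Let $B$ be $A$ or $D$. A map $\phi:k\to L$ in $\K_B$ which is nilpotent over
every $E(m)$ is nilpotent. Consequently, for $X,Y\in\K_B$, we have $X\in\gen Y$
if and only if this holds over every $E(m)$.
\end{thm}

\begin{proof}
Suppose that $\phi$ is not nilpotent. By (H1) and Zorn's lemma, there is a Hopf
ideal $I$ maximal such that $\phi$ is not nilpotent over $B'=B/I$. By hypothesis,
$B'$ is not a quotient of any $E(m)$. Choose $x,y\in B'$ as in
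Lemma~\ref{lem:lin}. By maximality, $\phi$ is nilpotent over $B'/(x)$ and over
$B'/(y)$.

The thick subcategory $\Nil(\phi)$ of $\K_{B'}$ is proper, so it lies in a prime
$\PP$. By Lemma~\ref{lem:approx}, $\PP$ contains some $\cone(x_i)$ and some
$\cone(y_j)$. It then contains the cone of every power of $x_iy_j$. One of these
powers is zero, so $k\in\PP$, a contradiction. The last assertion follows from
Lemma~\ref{lem:formal}(ii).
\end{proof}

\section{The elementary quotients $E(m)$}

Fix $m$ and write $S=S_m$. Regard $S$ as a differential bigraded algebra with
zero differential, and let $\Perf(S)$ be the thick subcategory generated by $S$
in its derived category, with the tensor product over $S$. As Carlson and Iyengar
do for elementary abelian groups \cite{CI}, we move the problem to $\Perf(S)$.

For a finite-dimensional complex $(X,\partial)$ of $E(m)$-comodules, put
\begin{equation}\label{eq:bgg}
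\beta X=\Bigl(S\otimes X,\ \ 1\otimes\partial+
\sum_{s\le m<t}h_{ts}\otimes P^s_t\Bigr).
\end{equation}
The sum is finite for degree reasons. This is the Bernstein--Gelfand--Gelfand
functor \cite{BGG}. It is exact, takes $k$ to $S$, and takes the extension
classified by $h_{ts}$ to the cone of $h_{ts}$. It thus induces the identity of
$S$ on the endomorphisms of the generators, and so is an equivalence of
triangulated categories $\K_{E(m)}\simeq\Perf(S)$. We do not need it to be
monoidal.

Let $\kappa(\p)$ be the bigraded field obtained by inverting the nonzero
homogeneous elements of $S/\p$. For $M\in\Perf(S)$, let $\tau(M)$ be the set of
$\p\in\Spech S$ for which the derived tensor product $\kappa(\p)\otimes_SM$ has
nonzero homology. The following is the argument of Hopkins, Neeman and Thomason,
in the form we require.

\begin{lem}\label{lem:hopkins}
If $M,N\in\Perf(S)$ and $\tau(M)\subseteq\tau(N)$, then $M\in\gen N$.
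\end{lem}

\begin{proof}
We must show that $\phi=\phi_{M,N}:S\to L$ is nilpotent. Any nonzero object of
$\Perf(\kappa(\p))$ is a sum of suspensions of the unit, so the hypothesis and
Lemma~\ref{lem:formal}(ii) make $\phi$ nilpotent over each $\kappa(\p)$.

Take $L$ of the form \eqref{eq:bgg} and regard $\phi$ as a cycle in $L$. If
$\phi$ is not nilpotent, Zorn's lemma gives an ideal $I$ maximal such that no
$\phi^{\otimes n}$ is a boundary modulo $I$. Work modulo $I$. By maximality, for
each $a\notin I$ some $\phi^{\otimes n}$ is homologous to a cycle of the form
$au_a$. If $a,b\notin I$, a power of $\phi$ is then homologous to
$ab\,u_a\otimes u_b$, so $ab\notin I$. Thus $I$ is prime.

Nilpotence over $\kappa(I)$ now gives $a\notin I$ and $r$ such that
$a\phi^{\otimes r}$ is a boundary. The element $u_a$ is a cycle, since our
modules are free over the domain $S/I$. Hence a power of $\phi$ is homologous to
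the boundary $u_a\otimes a\phi^{\otimes r}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:elementary}
Put $\sigma_m(X)=\tau(\beta X)$. For $X,Y\in\K_{E(m)}$ and $f\in S$,
\begin{enumerate}[(i)]
\item $X\in\gen Y$ if and only if $\sigma_m(X)\subseteq\sigma_m(Y)$;
\item $\sigma_m(X\otimes Y)=\sigma_m(X)\cap\sigma_m(Y)$;
\item $\sigma_m(\cone(f))=V(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
The objects with $\p\notin\sigma_m(X)$ are the kernel of an exact functor, so
they form a thick subcategory. With Lemma~\ref{lem:hopkins}, this proves (i). By
\eqref{eq:meet}, applied in each of the two categories, both
$\beta(X\otimes Y)$ and $\beta X\otimes_S\beta Y$ generate
$\gen{\beta X}\cap\gen{\beta Y}$. So $\tau$ takes the same value on them, and
(ii) follows from the K\"unneth formula over $\kappa(\p)$. Part (iii) holds
because $\beta(f)=f$.
\end{proof}

\section{The quotient $D$}

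The sets $\sigma_m$ fit together because their differentials are all
specializations of one matrix. The result is a rank variety in the sense of
Carlson \cite{Car}; for earlier versions over the Steenrod algebra, see
\cite{NP,Pal01}.

\begin{defn}
For a finite-dimensional complex $(X,\partial)$ of $D$-comodules, consider the
square matrix $\delta_X=\partial+\sum_{s<t}h_{ts}P^s_t$ over $\bar R$, and put
\[\sigma(X)=\{\p\in\Spech\bar R:\ 2\rank_{\kappa(\p)}\delta_X<\dim_kX\}.\]
We view $\sigma(X)$ as a subset of $\Spech R$. For $X\in\K_A$, we define
$\sigma(X)$ by restricting to $D$.
\end{defn}

Over $S_m$, the matrix $\delta_X$ is the differential in \eqref{eq:bgg}. A
square-zero matrix has nonzero homology exactly when its rank is less than half
its size, so
\begin{equation}\label{eq:glue}
\sigma(X)\cap\Spech S_m=\sigma_m(X|_{E(m)}).
\end{equation}
In particular, $\sigma(X)$ depends only on the isomorphism class of $X$ in
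$\K_D$.

\begin{prop}\label{prop:support}
Let $B$ be $A$ or $D$, and let $X,Y\in\K_B$.
\begin{enumerate}[(i)]
\item $X\in\gen Y$ if and only if $\sigma(X)\subseteq\sigma(Y)$.
\item $\sigma(X\otimes Y)=\sigma(X)\cap\sigma(Y)$, and for each
$\p\in\Spech R$ the subcategory $\{Z\in\K_B:\p\notin\sigma(Z)\}$ is a prime.
\item $\sigma(\cone(f))=V(f)$ for $f\in R$, the cone being formed in $\K_D$.
\item $\sigma(X)$ is the zero set of finitely many elements of $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (i)--(iii) follow from Proposition~\ref{prop:elementary} by
\eqref{eq:cover} and \eqref{eq:glue}, together with Theorem~\ref{thm:detect} for
(i). For (iv), $\sigma(X)$ is cut out by the minors of $\delta_X$ of size
$\lceil\frac12\dim_kX\rceil$. In a homogeneous basis of $X$ these are
homogeneous, and each has a power coming from $R$.
\end{proof}

\begin{cor}\label{cor:ann}
For $X\in\K_D$, let $I_X=\{f\in R:f\otimes X=0\}$. Then $\sigma(X)=V(I_X)$.
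\end{cor}

\begin{proof}
Both sets are closed. For $f\in R$, Proposition~\ref{prop:support} and
Lemma~\ref{lem:formal}(i) give
\[\sigma(X)\subseteq V(f)\iff X\in\gen{\cone(f)}\iff f\in\sqrt{I_X}.\qedhere\]
\end{proof}

\section{The full dual Steenrod algebra}

It remains to decide which sets $\sigma(X)$ arise from objects over $A$. We first
observe that they are determined by their invariant primes.

\begin{lem}\label{lem:invariant}
For $X\in\K_A$ and $\p\in\Spech R$, we have $\p\in\sigma(X)$ if and only if
$\p^*\in\sigma(X)$.
\end{lem}

\begin{proof}
The ideal $I_X$ is the kernel of the map $R\to H(D;X\otimes X^\vee)$ induced by
coevaluation. Coevaluation is defined over $A$, so this is a map of
$Q$-comodules and $I_X$ is invariant. Hence $I_X\subseteq\p$ if and only if
$I_X\subseteq\p^*$. Apply Corollary~\ref{cor:ann}.
\end{proof}

To construct objects we use Smith's idempotents \cite[Appendix~C]{Rav}. We recall
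the proof of the property we need.

\begin{lem}\label{lem:young}
Let $d\ge1$ and $n=d(d+1)/2$. There is an idempotent $e\in k[\Sigma_n]$ such
that, for a vector space $U$, the space $eU^{\otimes n}$ is zero if $\dim U<d$
and nonzero if $\dim U=d$.
\end{lem}

\begin{proof}
Fix a tableau of shape $(d,d-1,\dots,1)$. Let $a\in\ZZ[\Sigma_n]$ be the sum of
its row permutations and $b$ the signed sum of its column permutations. Then
$(ba)^2=h\,ba$, where $h$ is the product of the hook lengths
\cite[4.12 and 4.26]{FH}. All hook lengths of this shape are odd, so the
reduction $e$ of $ba$ is idempotent. If $\dim U<d$, every basis tensor has a
repeated factor in the first column and is killed by $b$.

For $\dim U=d$, work first in $(\ZZ^d)^{\otimes n}$. Let $w$ have the $i$-th
basis vector in every position of row $i$. Then $aw$ is a nonzero multiple of
$w$, and cancelling that multiple from $(ba)^2w=h\,baw$ gives $ba(bw)=h\,bw$.
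Since $bw$ is a signed sum of distinct basis tensors, its reduction is a nonzero
vector fixed by $e$.
\end{proof}

\begin{prop}\label{prop:realize}
For every $f\in R$ there is an object $X_f\in\K_A$ such that
\[\sigma(X_f)\cap\Specinv R=V(f)\cap\Specinv R.\]
\end{prop}

\begin{proof}
Take $X_0=k$. For $f\ne0$, write $\psi(f)=\sum_{i=1}^rf_i\otimes q_i$ with the
$q_i$ linearly independent. By invariance and the counit identity, an invariant
prime contains $f$ if and only if it contains every $f_i$. So it suffices to
arrange that $\sigma(X_f)=V(f_1,\dots,f_r)$.

By (H1), the class $f^2\in R=H(A;Q)$ comes from a map $\phi:k\to F$ in $\K_A$,
for some finite-dimensional subcomodule $F\subset Q$. Enlarging $F$, we may
assume that $q_1^2,\dots,q_r^2$ are part of a basis of $F$. Form the triangle
\[k\xrightarrow{\ \phi\ }F\xrightarrow{\ j\ }C.\]
Take $e$ and $n$ from Lemma~\ref{lem:young} with $d=\dim F$. Splitting the
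idempotent defines a functor $T(Y)=eY^{\otimes n}$, which commutes with
restriction. Put $X_f=T(C)$.

Now restrict to $D$. There $F$ is trivial and, by \eqref{eq:psi},
\[\phi=\psi(f^2)=\sum_if_i^2\otimes q_i^2\in R\otimes F.\]
Thus $\phi$ is the column $(f_1^2,\dots,f_r^2,0,\dots,0)$.

Fix $i$, and let $F'\subset F$ be spanned by the $d-1$ basis vectors other than
$q_i^2$. By the octahedral axiom, the composite $g:F'\to F\to C$ has cone
$\cone(f_i^2)$. Since $T(F')=0$, the object $X_f$ is the cone of $T(g)$, which is
a summand of $\cone(g^{\otimes n})$. By \eqref{eq:cone},
$X_f\in\gen{\cone(f_i^2)}$. Hence $\sigma(X_f)\subseteq V(f_i)$ for every $i$.

For the reverse inclusion, let $Z=\cone(f_1)\otimes\dots\otimes\cone(f_r)$. By
Lemma~\ref{lem:formal}(i), $\phi\otimes Z=0$, so $j\otimes Z$ is a split
monomorphism. Applying this to one tensor factor at a time, we see that
$j^{\otimes n}\otimes Z$ is a split monomorphism. So is its direct summand
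\[T(F)\otimes Z\longrightarrow X_f\otimes Z.\]
As $T(F)$ is a nonzero trivial comodule, $Z\in\gen{X_f}$. Hence
$V(f_1,\dots,f_r)=\sigma(Z)\subseteq\sigma(X_f)$.
\end{proof}

We can now identify the spectrum. The compactness argument at the end is the
usual one from Stone duality; compare \cite{BKS}.

\begin{thm}\label{thm:homeo}
The map
\[\Phi:\Specinv R\longrightarrow\Spc(\K_A),\qquad
\Phi(\p)=\{X:\p\notin\sigma(X)\},\]
is a homeomorphism.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:support}, $\Phi(\p)$ is a prime and
$\Phi^{-1}(\supp X)=\sigma(X)\cap\Specinv R$ is closed, so $\Phi$ is continuous.
By Proposition~\ref{prop:realize}, these preimages include all the sets
$V(f)\cap\Specinv R$. Those sets separate points, and every closed set is an
intersection of them. So $\Phi$ is a homeomorphism onto its image.

For surjectivity, give $\Spech R$ the constructible topology. That is, embed it
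in the product of copies of $\{0,1\}$ indexed by the homogeneous elements of $R$,
by recording which elements lie in a prime. The image is closed, hence compact.
Each $\sigma(X)$ is open and closed in this topology, by
Proposition~\ref{prop:support}(iv).

Given $\PP\in\Spc(\K_A)$, consider the closed sets
\[\sigma(X)\smallsetminus\sigma(Y),\qquad X\notin\PP,\quad Y\in\PP.\]
They are nonempty by Proposition~\ref{prop:support}(i). The sets for $(X,Y)$ and
$(X',Y')$ intersect in the set for $(X\otimes X',Y\oplus Y')$. By compactness,
they have a common point $\p$, and then $\PP=\{X:\p\notin\sigma(X)\}$. By
Lemma~\ref{lem:invariant}, $\PP=\Phi(\p^*)$.
\end{proof}

Together with \cite[Theorem~4.10]{Bal05}, this proves Theorem~\ref{thm:main}. A
Thomason subset $W$ corresponds to the thick subcategory of those $X$ with
$\sigma(X)\cap\Specinv R\subseteq W$.

\begin{rem}
Since $k$ generates $\K_D$, the localization $H(D;X)_\p$ vanishes if and only if
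an element outside $\p$ kills the identity of $X$. By Corollary~\ref{cor:ann},
$\sigma(X)$ is therefore the support of the $R$-module $H(D;X)$, and $\Phi$ is
the same map as the homeomorphism of \cite{Lit}.
\end{rem}

\end{document}
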